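\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools,bm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue,urlcolor=black]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\schub}[1]{\mathfrak{S}_{#1}}
\newcommand{\fl}[1]{\mathrm{Fl}_{#1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\idem}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\DD}{\operatorname{DD}}
\newcommand{\ins}[2]{\mathsf{I}_{#1,#2}}
\newcommand{\xl}{{\bm{x}}}
\newcommand{\tl}{{\bm{t}}}

\title[Insertions, clusters, and Graham-positivity]{Insertions, clusters, and a short proof of Graham-positivity}
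\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spink and Tewari proved by a straightening algorithm that the long-range divided differences attached to noncrossing alternating forests are combinatorially Graham-positive. We give a short proof of their theorem with no straightening. These operators are built from ordinary divided differences by inserting unused variables, and we show with the Leibniz rule that inserting a variable preserves Graham-positivity for every operator. The argument also gives a subword formula for the equivariant Bergeron--Sottile pattern map, and a manifestly positive formula, as a sum over chains of subwords, for the Schubert cycle expansion of every translated cluster chart closure.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fl{n}=\GL_n/B$ be the complete flag variety, with the action of the diagonal torus $T$. By a theorem of Graham \cite{Gra01}, the class of a $T$-invariant subvariety is a combination of the Schubert cycles $[X^w]$ whose coefficients are \emph{Graham-positive}, meaning that they lie in $\mathbb{N}[t_2-t_1,\ldots,t_n-t_{n-1}]$. Such a coefficient is \emph{combinatorially} Graham-positive when an explicit subtraction-free rule writes it as a sum of products of roots $t_b-t_a$ with $a<b$. Spink and Tewari \cite{ST26} recently found such a rule for the toric varieties coming from the positive cluster fan. In this paper we give a simpler proof of their result.

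Our proof rests on one fact (Theorem~\ref{thm:mainC}), which mentions neither forests nor long-range operators: a positive operator stays positive when an unused variable is inserted, in any position and with any value.

\subsection{Graham positivity for cluster charts}
An \emph{arc} on $[n]=\{1,\ldots,n\}$ is a pair $(i,j)$ with $i<j$, and arcs $(i,j)$ and $(i',j')$ \emph{cross} if $i<i'<j<j'$. A \emph{noncrossing alternating forest} (NAF) is a set $F$ of pairwise noncrossing arcs in which no vertex is both a left and a right endpoint. Put
$$\partial_{ij}\coloneqq\frac{1}{x_i-x_j}\bigl(1-(i\ j)\bigr),\qquad \partial_F\coloneqq\prod_{(i,j)\in F}\partial_{ij},$$
where the transposition $(i\ j)$ exchanges $x_i$ and $x_j$, and each arc stands to the right of the arcs containing it. Two arcs of $F$ that are not nested have no common endpoint, so this determines $\partial_F$. Write $\tl_n=(t_1,\ldots,t_n)$ and $\tl_\sigma=(t_{\sigma(1)},\ldots,t_{\sigma(n)})$, and let $\schub{w}$ denote a double Schubert polynomial.

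\begin{maintheorem}[Spink--Tewari \cite{ST26}]
\label{thm:mainA}
Let $F$ be a NAF on $[n]$ and let $\sigma\in S_n$.
\begin{enumerate}
\item For every $w\in S_n$, the polynomial $(\partial_F\schub{w})(\tl_\sigma;\tl_n)$ is combinatorially Graham-positive.
\item There is an explicit list of $2^{|F|}$ tuples $(\sigma',F',\sigma'',F'')$ of permutations and NAFs such that, for all polynomials $f$ and $g$,
$$\partial_F(fg)(\tl_\sigma;\tl_n)=\sum(\partial_{F'}f)(\tl_{\sigma'};\tl_n)\,(\partial_{F''}g)(\tl_{\sigma''};\tl_n).$$
\end{enumerate}
\end{maintheorem}

The \emph{cluster chart} $U_F^-$ of \cite{BGNST2} consists of the lower unitriangular matrices whose $(j,i)$ entry vanishes for every arc $(i,j)\notin F$. Let $Y(F)\subset\fl{n}$ be the closure of $U_F^-B/B$. The geometric form of Theorem~\ref{thm:mainA} is as follows.

\begin{maintheorem}[Spink--Tewari \cite{ST26}]
\label{thm:mainB}
Let $\Delta\colon\fl{n}\to\fl{n}^2$ be the diagonal. With the notation of Theorem~\ref{thm:mainA}, we have the combinatorially Graham-positive expansions
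\begin{enumerate}
\item $[\sigma Y(F)]=\sum_{w\in S_n}(\partial_F\schub{w})(\tl_\sigma;\tl_n)\,[X^w]$, and
\item $\Delta_*[\sigma Y(F)]=\sum[\sigma'Y(F')]\otimes[\sigma''Y(F'')]$.
\end{enumerate}
\end{maintheorem}

\subsection{Graham positivity for insertions}
Let $c_i\coloneqq s_is_{i+1}\cdots s_{n-1}\in S_n$, the permutation that sends $n$ to $i$ and is increasing on $[n-1]$. For $i,k\in[n]$ and an operator $\psi$ in the variables $x_1,\ldots,x_{n-1}$, define the \emph{insertion}
$$\ins{k}{i}(\psi)\coloneqq c_k\,\psi\,c_i^{-1}.$$
When $\psi$ is a permutation, this inserts the value $k$ in position $i$ and raises the old values $\geq k$ by one. Let $\DD_n^+$ be the set of operators $\sum_{w\in S_n}f_w\partial_w$ with all $f_w\in\mathbb{N}[x_2-x_1,\ldots,x_n-x_{n-1}]$.

\begin{maintheorem}
\label{thm:mainC}
For all $i,k\in[n]$ we have $\ins{k}{i}(\DD_{n-1}^+)\subset\DD_n^+$, by an explicit subtraction-free rule.
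\end{maintheorem}

The first part of Theorem~\ref{thm:mainA} follows at once, because a NAF has either an arc $(i,i+1)$, which contributes an ordinary divided difference, or an isolated vertex, which contributes an insertion. Two earlier lines of work are closest to this argument.

\begin{enumerate}
\item At $\tl=0$, Theorem~\ref{thm:mainC} amounts to the Schubert positivity of the substitution $x_i\mapsto0$, which Bergeron and Sottile \cite{BS98} derived from a Pieri rule. Nadeau, Spink, and Tewari \cite{NSTa,NSTc} obtained non-equivariant positivity for forest operators by iterating that result. We take the overall plan from them, and our contribution is the equivariant step. Equivariant pullbacks along pattern maps were studied by Adeyemo and Sottile \cite{AS15}, and related Pieri-type formulas for double Schubert polynomials are due to Samuel \cite{Sam24}. We use no Pieri rule.

\item Equivariantly, the proofs in \cite{BGNST1,ST26} proceed by straightening. In \cite{ST26} a long arc is split by one of two three-term identities, chosen according to the sign of a root. One checks that four kinds of new forests stay in the class under consideration, and that the process terminates although the forests can grow. The AJS--Billey formula \cite{AJS,Bil99} is then applied to every term. None of these steps is needed here. The only forests in our proof of positivity are relabeled subforests of $F$, and the positivity of $\schub{w}(\tl_\sigma;\tl_n)$ comes out as the case $F=\varnothing$.
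\end{enumerate}

Insertions also shorten the proof of the second part of Theorem~\ref{thm:mainA}, which no longer involves non-alternating forests or their valid orderings. The passage from Theorem~\ref{thm:mainA} to Theorem~\ref{thm:mainB} follows \cite{BGNST2,ST26}, and is included for completeness.

\subsection{Applications}
Spink and Tewari ask for a non-recursive formula for their coefficients. For the related coefficients expanding double Schur polynomials in double fundamental polynomials, Lee \cite{Lee26} has given a formula in terms of weighted deletions from reduced words. Our proof of Theorem~\ref{thm:mainC} yields a subword formula for an insertion (Theorem~\ref{thm:subword}), which to our knowledge is new. From it we get a formula for every $(\partial_F\schub{w})(\tl_\sigma;\tl_n)$ as a sum over chains of subwords (Corollary~\ref{cor:chain}). This positivity extends beyond forests, to the inward sequences of Definition~\ref{def:inward}.

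The consequences of Theorem~\ref{thm:mainB} for $T$-invariant curves, Coxeter Richardson varieties, generic torus-orbit closures, and lattice path matroids follow as in \cite[Section 5]{ST26}, and we do not repeat those deductions.

\section{Preliminaries}

\subsection{The algebra $\DD_n$}
Permutations are written in one-line notation and composed as functions. Thus $ws_p$ is obtained from $w$ by exchanging the values in positions $p$ and $p+1$. They act on $\mathbb{Z}[\tl_n][\xl_n]$ by $x_j\mapsto x_{w(j)}$. Let $\DD_n$ be the nil-Hecke algebra \cite{KK86} of operators generated by the multiplications $x_j$ and the divided differences $\partial_p\coloneqq\partial_{p,p+1}$. We regard $\DD_{n-1}$ as a subalgebra of $\DD_n$; its elements commute with $x_n$. The definitions give the operator identities
\begin{equation}
\label{eqn:basic}
s_p=1+(x_{p+1}-x_p)\partial_p,\quad s_p\partial_p=\partial_p,\quad wx_j=x_{w(j)}w,\quad w\partial_{ij}=\partial_{w(i)w(j)}w.
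\end{equation}
The Leibniz rule $\partial_p(fg)=(\partial_pf)g+(s_pf)(\partial_pg)$ gives two more:
\begin{equation}
\label{eqn:leibniz}
\partial_p\,x_p=x_{p+1}\,\partial_p+1,\qquad -\partial_p\,x_{p+1}=-x_p\,\partial_p+1.
\end{equation}

For a word $J=(p_1,\ldots,p_m)$ put $\partial_J\coloneqq\partial_{p_1}\cdots\partial_{p_m}$. If $J$ is a reduced word for $w$ then $\partial_J$ depends only on $w$ and is denoted $\partial_w$; if $J$ is not reduced then $\partial_J=0$ \cite{Mac91}. Hence $\DD_n^+$ is closed under sums, under multiplication on the left by $x_b-x_a$ for $a<b$, and under multiplication on the right by any $\partial_p$.

\subsection{Double Schubert polynomials}
Let $\ev$ be the substitution $x_j\mapsto t_j$ for all $j$, so that $\ev\sigma f=f(\tl_\sigma;\tl_n)$. All we need about double Schubert polynomials is the standard duality $\ev\partial_u\schub{w}=\delta_{u,w}$. It shows that
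\begin{equation}
\label{eqn:extract}
\sigma\partial_F=\sum_{w}f_w(\xl_n)\,\partial_w\quad\Longrightarrow\quad(\partial_F\schub{w})(\tl_\sigma;\tl_n)=f_w(\tl_n).
\end{equation}
So for the first part of Theorem~\ref{thm:mainA} we must exhibit $\sigma\partial_F$ as an element of $\DD_n^+$.

\section{Noncrossing forests and insertions}

Positivity depends on only one property of a NAF.

\begin{defn}
\label{def:inward}
A sequence of arcs $F=(\gamma_1,\ldots,\gamma_m)$ on $[n]$ is \emph{inward} if no arc has an endpoint of an earlier arc strictly between its own endpoints. We put $\partial_F\coloneqq\partial_{\gamma_1}\cdots\partial_{\gamma_m}$. A vertex is \emph{isolated} if it is not an endpoint of any arc.
\end{defn}

If $\gamma$ has an endpoint strictly inside $\gamma'$ and does not cross $\gamma'$, then $\gamma$ is shorter than $\gamma'$. So a NAF listed by weakly decreasing length is inward, and the two meanings of $\partial_F$ agree. We always list NAFs in this way.

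For $F'$ on $[n-1]$, let $c_iF'$ be the result of applying $c_i$ to all endpoints. Since $c_i$ is increasing on $[n-1]$, this is a bijection from inward sequences on $[n-1]$ to inward sequences on $[n]$ in which $i$ is isolated, and likewise for NAFs. By \eqref{eqn:basic}, for $\sigma'\in S_{n-1}$ we have
\begin{equation}
\label{eqn:relabel}
\ins{k}{i}(\sigma'\partial_{F'})=\ins{k}{i}(\sigma')\,\partial_{c_iF'}.
\end{equation}

\begin{lem}
\label{lem:reduce}
Let $n\geq2$, let $F$ be an inward sequence on $[n]$, and let $\sigma\in S_n$. At least one of the following holds.
\begin{enumerate}
\item The last arc is some $\gamma=(i,i+1)$. Then $\sigma\partial_F=(\sigma\partial_{F\setminus\gamma})\,\partial_i$.
\item Some vertex $i$ is isolated. Then, with $k=\sigma(i)$, we can write $F=c_iF'$ and $\sigma=\ins{k}{i}(\sigma')$, and $\sigma\partial_F=\ins{k}{i}(\sigma'\partial_{F'})$.
\end{enumerate}
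\end{lem}
\begin{proof}
If $F$ is empty then every vertex is isolated. Otherwise every vertex strictly inside the last arc is isolated. In the second case $\sigma'=c_k^{-1}\sigma c_i$ fixes $n$, and \eqref{eqn:relabel} applies.
\end{proof}

\section{A divided difference expansion for insertions}

\subsection{Reduced words with a marked value}
Fix $k\in[n]$. Each $w\in S_n$ is uniquely of the form $c_kvc_i^{-1}$ with $v\in S_{n-1}$, where $i$ is the position of $k$ in $w$. Define
$$D_w\coloneqq\ins{k}{i}(\partial_v)=c_k\,\partial_v\,c_i^{-1}.$$
Then $D_{\idem}=1$. Since $\partial_v$ commutes with $x_n$, we also have
\begin{equation}
\label{eqn:marked}
D_w\,x_i=x_k\,D_w\qquad\text{when }w(i)=k.
\end{equation}
The next lemma says that $D_w$ can be read from any reduced word for $w$: keep the letters $s_p$ that move the value $k$, and replace every other $s_p$ by $\partial_p$.

\begin{lem}
\label{lem:word}
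If $w(p)<w(p+1)$, then
$$D_{ws_p}=\begin{cases}D_w\,s_p&\text{if }k\in\{w(p),w(p+1)\},\\ D_w\,\partial_p&\text{otherwise.}\end{cases}$$
\end{lem}
\begin{proof}
Write $w=c_kvc_i^{-1}$. If $i\in\{p,p+1\}$ then $c_i^{-1}s_p=c_{s_p(i)}^{-1}$, because $c_p=s_pc_{p+1}$. So passing to $ws_p$ changes $i$ to $s_p(i)$ and keeps $v$, which gives the first case. Otherwise $(p,p+1)=(c_i(q),c_i(q+1))$ for some $q\leq n-2$, so $c_i^{-1}s_p=s_qc_i^{-1}$ and $c_i^{-1}\partial_p=\partial_qc_i^{-1}$. Passing to $ws_p$ now keeps $i$ and changes $v$ to $vs_q$. As $v(q)<v(q+1)$, we have $\partial_{vs_q}=\partial_v\partial_q$.
\end{proof}

\subsection{Insertions preserve positivity}
We choose a reduced word in which the other values slide past $k$ one at a time, each travelling in a single direction. The Leibniz rule then produces no negative terms.

\begin{proof}[Proof of Theorem~\ref{thm:mainC}]
We have $\ins{k}{i}(f\partial_v)=(c_k\cdot f)\,\ins{k}{i}(\partial_v)$, and the relabeling $f\mapsto c_k\cdot f$ preserves positivity because $c_k$ is increasing on $[n-1]$. So it suffices to show that $D_w\in\DD_n^+$, which we do by induction on the length $\ell(w)$. A permutation $w\neq\idem$ has at least two non-fixed points. Hence the largest is greater than $k$, or the smallest is less than $k$.

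Suppose the largest non-fixed point is $a>k$. Then $w=w's_{a-1}\cdots s_p$, where $p=w^{-1}(a)<a$ and $w'$ fixes $a,\ldots,n$. Each displayed letter slides $a$ to the left past a smaller value, so $\ell(w')<\ell(w)$. If $k$ is not among these values, then $D_w=D_{w'}\partial_{a-1}\cdots\partial_p$ by Lemma~\ref{lem:word} and we are done. Otherwise
$$D_w=D_{w'}\,\partial_{a-1}\cdots\partial_{j+1}\,s_j\,\partial_{j-1}\cdots\partial_p,\qquad\text{where }w'(j)=k.$$
Write $s_j=1+(x_{j+1}-x_j)\partial_j$ and move the linear factor to the left. The variable $x_j$ commutes with $\partial_{j+1},\ldots,\partial_{a-1}$, while $x_{j+1}$ passes through them by the first rule in \eqref{eqn:leibniz}. With a hat marking an omitted factor, we obtain
\begin{equation}
\label{eqn:key}
\partial_{a-1}\cdots\partial_{j+1}\,s_j=(x_a-x_j)\,\partial_{a-1}\cdots\partial_j+\sum_{q=j}^{a-1}\partial_{a-1}\cdots\widehat{\partial_q}\cdots\partial_j.
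\end{equation}
By Lemma~\ref{lem:word}, $D_{w'}$ is a product of operators $s_q$ and $\partial_q$ with $q\leq a-2$, so it commutes with $x_a$. By \eqref{eqn:marked}, $D_{w'}x_j=x_kD_{w'}$. Therefore
\begin{equation}
\label{eqn:left}
D_w=(x_a-x_k)\,D_{w'}\,\partial_{a-1}\cdots\partial_p+\sum_{q=j}^{a-1}D_{w'}\,\partial_{a-1}\cdots\widehat{\partial_q}\cdots\partial_p,
\end{equation}
and this lies in $\DD_n^+$ because $a>k$.

The case where the smallest non-fixed point is $a<k$ is the mirror image. Now $w=w's_a\cdots s_p$, where $w'$ fixes $1,\ldots,a$, and $a$ slides to the right past larger values. If it does not pass $k$, then $D_w=D_{w'}\partial_a\cdots\partial_p$. If it passes $k$ at the letter $s_j$, so that $w'(j+1)=k$, then the second rule in \eqref{eqn:leibniz} carries $x_{j+1}-x_j$ through $\partial_a\cdots\partial_{j-1}$ to $x_{j+1}-x_a$, and $D_{w'}$ carries this to $x_k-x_a$. Thus
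\begin{equation}
\label{eqn:right}
D_w=(x_k-x_a)\,D_{w'}\,\partial_a\cdots\partial_p+\sum_{q=a}^{j}D_{w'}\,\partial_a\cdots\widehat{\partial_q}\cdots\partial_p,
\end{equation}
which again lies in $\DD_n^+$.
\end{proof}

\begin{cor}[First part of Theorem~\ref{thm:mainA}]
\label{cor:positive}
For every inward sequence $F$, and in particular for every NAF, we have $\sigma\partial_F\in\DD_n^+$, and $(\partial_F\schub{w})(\tl_\sigma;\tl_n)$ is combinatorially Graham-positive.
\end{cor}
\begin{proof}
Induct on $n+|F|$. For $n=1$ the operator is $1$. Otherwise, by Lemma~\ref{lem:reduce}, it is obtained from a smaller instance by right multiplication by some $\partial_i$ or by an insertion. Both preserve positivity by subtraction-free rules, the second by Theorem~\ref{thm:mainC}. Now apply \eqref{eqn:extract}.
\end{proof}

\begin{rem}
For $a=j+1$, identity \eqref{eqn:key} is the step in the usual nil-Hecke proof of the AJS--Billey formula. For $a=j+2$ it becomes, after multiplication by $s_j$, the first identity of \cite[Theorem 4.1]{ST26} for two simple roots. Here it is only ever applied to ordinary divided differences, and no term that it produces has to be rewritten.
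\end{rem}

\subsection{A subword formula}
The proof of positivity is complete, and we now record the formula that it computes.

Given $w$ and $k$, build $w$ from the identity as follows. First slide the values $a=k-1,\ldots,1$ to the right, in this order, and then slide $a=k+1,\ldots,n$ to the left. Each value stops once its position relative to $k$ and to the previously treated values is the same as in $w$. The letters used by $a$ form a possibly empty \emph{block}, which reads $(a,a+1,\ldots)$ if $a<k$ and $(a-1,a-2,\ldots)$ if $a>k$. Together the blocks form a reduced word for $w$.

\begin{defn}
The block of $a$ is \emph{active} if $a$ passes $k$. Its letters up to and including the one that exchanges $a$ with $k$ are then \emph{removable}. A subword $J$ is \emph{admissible} for $(w,k)$ if it is obtained by deleting at most one removable letter from each active block. Its \emph{weight} $\wt(J)$ is the product of $x_{\max(a,k)}-x_{\min(a,k)}$ over the active blocks left intact.
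\end{defn}

\begin{thm}
\label{thm:subword}
For $v\in S_{n-1}$ and $w=\ins{k}{i}(v)$ we have
$$\ins{k}{i}(\partial_v)=\sum_{J\text{ admissible for }(w,k)}\wt(J)\,\partial_J.$$
\end{thm}
\begin{proof}
Each nonempty block is a step $w'\to w$ of the kind treated in the proof of Theorem~\ref{thm:mainC}. An inactive block is appended whole, and an active block is appended according to \eqref{eqn:left} or \eqref{eqn:right}.
\end{proof}

Now let $F$ be inward and let $\sigma\in S_n$. Deleting arcs and vertices as in Lemma~\ref{lem:reduce} writes $\sigma\partial_F=\psi_n$, where
$$\psi_1=1,\qquad\psi_m=\ins{k_m}{i_m}(\psi_{m-1})\,\partial_{P_m}\in\DD_m.$$
The word $P_m$ records the arcs of length one that are deleted while $m$ vertices remain. Let $A_m\subset[n]$ be the set of values that the original $\sigma$ takes on these $m$ vertices, and let $\tl_{A_m}$ list the $t_a$ with $a\in A_m$ in increasing order of $a$.

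\begin{cor}
\label{cor:chain}
We have
$$(\partial_F\schub{w})(\tl_\sigma;\tl_n)=\sum\ \prod_{m=2}^n\wt(J_m)(\tl_{A_m}).$$
The sum is over all $(v_1,J_2,v_2,\ldots,J_n,v_n)$ with $v_m\in S_m$ and $v_n=w$ such that $J_m$ is admissible for $(\ins{k_m}{i_m}(v_{m-1}),k_m)$ and the concatenation $J_mP_m$ is a reduced word for $v_m$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:subword} to each insertion. The later insertions relabel the variables of $\wt(J_m)$ by the increasing bijection $[m]\to A_m$. Conclude by \eqref{eqn:extract}.
\end{proof}

\begin{eg}
Let $F=\{(1,4),(2,4)\}$ and $\sigma=2143$, so that $\sigma\partial_F=\ins{4}{3}\bigl(\ins{1}{2}(\partial_1)\,\partial_2\bigr)$. We write $[21]$ for $\partial_2\partial_1$, and so on. The pair $(w,k)=(312,1)$ has the single block $(2,1)$, in which both letters are removable. Hence
$$\ins{1}{2}(\partial_1)\,\partial_2=\bigl((x_3-x_1)[21]+[1]+[2]\bigr)[2]=(x_3-x_1)[212]+[12].$$
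The next insertion involves the pairs $(3241,4)$ and $(2341,4)$. Both have the active block $(1,2,3)$ with all letters removable, and in the first it is preceded by the inactive block $(2)$. Thus
\begin{align*}
\sigma\partial_F={}&(x_3-x_1)\bigl((x_4-x_1)[2123]+[213]+[212]\bigr)\\
&+(x_4-x_1)[123]+[23]+[13]+[12].
\end{align*}
Since $s_1\partial_1=\partial_1$, this agrees with the output of the straightening algorithm in \cite[Example 4.8]{ST26}.
\end{eg}

\section{Geometry}

\subsection{Equivariant homology and pattern maps}
Let $\mathcal{F}_\bullet$ be the tautological flag. We put $x_j=c_1^T((\mathcal{F}_j/\mathcal{F}_{j-1})^\vee)$ and $t_j=c_1^T((\mathbb{C}e_j)^\vee)$, and identify the class of a $T$-invariant subvariety $Z\subset\fl{n}$ with the functional $\int_Z$ on $H_T^\bullet(\fl{n})$. We use two classical facts \cite{BGG73,Dem74}; see \cite{AF} for the equivariant setting.
\begin{enumerate}
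\item For $X^w=\overline{BwB/B}$ we have $\int_{X^w}=\ev\partial_w$. Hence $[Z]=\sum_w\bigl(\int_Z\schub{w}\bigr)[X^w]$.
\item Let $\pi_i$ be the $\mathbb{P}^1$-bundle that forgets the $i$-dimensional subspace. If $\pi_i$ maps $Z$ birationally onto its image, then $\int_{\pi_i^{-1}\pi_i(Z)}f=\int_Z\partial_if$.
\end{enumerate}

Insertion corresponds to the pattern map of \cite{BS98},
$$\iota_{k,i}\colon\fl{n-1}\hookrightarrow\fl{n},\qquad gB\mapsto c_k\operatorname{diag}(g,1)\,c_i^{-1}B.$$
It sends $V_\bullet$ to the flag whose $j$th subspace is $c_kV_j$ for $j<i$ and $c_kV_{j-1}\oplus\mathbb{C}e_k$ for $j\geq i$. It is $T$-equivariant when $\fl{n-1}$ is given the parameters $t_{c_k(1)},\ldots,t_{c_k(n-1)}$. It pulls $x_i$ back to $t_k$, and $x_{c_i(j)}$ back to $x_j$ for $j<n$. So $\iota_{k,i}^*f$ is $c_i^{-1}f$ evaluated at $x_n=t_{c_k(n)}$, and for $\psi\in\DD_{n-1}$ we get
\begin{equation}
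\label{eqn:pattern}
\int_Z=\ev\psi\quad\Longrightarrow\quad\int_{\iota_{k,i}(Z)}=\ev\ins{k}{i}(\psi).
\end{equation}
In particular, Theorem~\ref{thm:subword} gives the Schubert cycle expansion of $\iota_{k,i}(X^v)$.

\subsection{Cluster charts}
The following argument is that of \cite[Theorem 5.1]{ST26}, in our notation.

\begin{thm}[First part of Theorem~\ref{thm:mainB}]
\label{thm:degree}
For a NAF $F$ and $\sigma\in S_n$ we have $\int_{\sigma Y(F)}=\ev\sigma\partial_F$.
\end{thm}
\begin{proof}
Induct on $n+|F|$ using Lemma~\ref{lem:reduce}; the case $n=1$ is trivial. If $i$ is isolated, then $U_F^-=c_i\operatorname{diag}(U_{F'}^-,1)\,c_i^{-1}$. So $\sigma Y(F)=\iota_{k,i}(\sigma'Y(F'))$, and \eqref{eqn:pattern} applies.

Suppose instead that $\gamma=(i,i+1)\in F$. Then $i+1$ is not a left endpoint, so column $i+1$ of each $g\in U_{F\setminus\gamma}^-$ is $e_{i+1}$. The lower unitriangular matrices in the same $\pi_i$-fiber as $g$ are obtained by adding multiples of column $i+1$ to column $i$, that is, by changing the $(i+1,i)$ entry of $g$ arbitrarily. They form a dense subset of the fiber, only $g$ among them lies in $U_{F\setminus\gamma}^-$, and as $g$ varies they make up $U_F^-$. Hence $\pi_i$ maps $Z=\sigma Y(F\setminus\gamma)$ birationally onto its image, and $\pi_i^{-1}\pi_i(Z)=\sigma Y(F)$. Therefore $\int_{\sigma Y(F)}=\ev\sigma\partial_{F\setminus\gamma}\partial_i=\ev\sigma\partial_F$.
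\end{proof}

\section{Coproduct}

\subsection{Growing a forest}
Let $\mathcal{N}_n$ be the set of operators $\sigma\partial_F$ with $\sigma\in S_n$ and $F$ a NAF on $[n]$. From $c_i^{-1}s_i=c_{i+1}^{-1}$ and $s_i\partial_i=\partial_i$ we get
\begin{equation}
\label{eqn:twosides}
\ins{k}{i}(\psi)\,s_i=\ins{k}{i+1}(\psi),\qquad\ins{k}{i}(\psi)\,\partial_i=\ins{k}{i+1}(\psi)\,\partial_i.
\end{equation}
The next lemma is a form of the encoding of forests by composites of operators in \cite{NSTc} and \cite[Appendix A]{ST26}.

\begin{lem}
\label{lem:grow}
For $n\geq2$, the set $\mathcal{N}_n$ consists exactly of the operators $\ins{k}{i}(\psi)$ and, for $i<n$, $\ins{k}{i}(\psi)\,\partial_i$, where $\psi\in\mathcal{N}_{n-1}$.
\end{lem}
\begin{proof}
By \eqref{eqn:relabel} and Lemma~\ref{lem:reduce}, the operators of the first kind are the $\sigma\partial_F$ in which $F$ has an isolated vertex. A NAF $F$ with no isolated vertex has an arc $\gamma=(i,i+1)$. One of $i$ and $i+1$ is isolated in $F\setminus\gamma$, since further arcs $(a,i+1)$ and $(i,b)$ would cross. So $\sigma\partial_F=(\sigma\partial_{F\setminus\gamma})\partial_i$ is of the second kind, by \eqref{eqn:twosides}.

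Conversely, let $\psi=\sigma'\partial_{F'}$ and $i<n$. Put $e=i$ if $i$ is a right endpoint in $F'$, and $e=i+1$ otherwise. In $c_eF'$ the vertex $e$ is isolated, $i$ is not a right endpoint, and $i+1$ is not a left endpoint. So adding the arc $(i,i+1)$ gives a NAF $F$, and
$\ins{k}{i}(\psi)\,\partial_i=\ins{k}{e}(\psi)\,\partial_i=\ins{k}{e}(\sigma')\,\partial_F$.
\end{proof}

\subsection{The coproduct formula}
It remains to apply the Leibniz rule once for each arc, as is done non-equivariantly in \cite{NSTa}.

\begin{thm}[Second parts of Theorems~\ref{thm:mainA} and~\ref{thm:mainB}]
For a NAF $F$ and $\sigma\in S_n$, there is an explicit list of $2^{|F|}$ pairs $(\phi',\phi'')$ of elements of $\mathcal{N}_n$ such that $\sigma\partial_F(fg)=\sum(\phi'f)(\phi''g)$ for all $f$ and $g$.
\end{thm}
\begin{proof}
Induct on $n$, the case $n=1$ being trivial. Write $\sigma\partial_F$ as in Lemma~\ref{lem:grow}, and let $\psi(fg)=\sum(\psi'f)(\psi''g)$ be the expansion for $\psi$. This stays valid when $f$ and $g$ involve $x_n$, which $\DD_{n-1}$ treats as a scalar. Permutations act by ring automorphisms, so
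$$\ins{k}{i}(\psi)(fg)=\sum\bigl(\ins{k}{i}(\psi')f\bigr)\bigl(\ins{k}{i}(\psi'')g\bigr).$$
Applying this to $\partial_i(fg)=(\partial_if)g+(s_if)(\partial_ig)$ and using \eqref{eqn:twosides} gives
$$\ins{k}{i}(\psi)\partial_i(fg)=\sum\bigl(\ins{k}{i}(\psi')\partial_if\bigr)\bigl(\ins{k}{i}(\psi'')g\bigr)+\sum\bigl(\ins{k}{i+1}(\psi')f\bigr)\bigl(\ins{k}{i}(\psi'')\partial_ig\bigr).$$
Every operator on the right of these two equations lies in $\mathcal{N}_n$ by Lemma~\ref{lem:grow}, whose proof names its permutation and its forest. The number of terms doubles with each arc. This proves the statement.

Applying $\ev$ gives the second part of Theorem~\ref{thm:mainA}. Since $\Delta_*[Z]$ is the functional $f\otimes g\mapsto\int_Zfg$, the second part of Theorem~\ref{thm:mainB} then follows from Theorem~\ref{thm:degree}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS15}
P.~Adeyemo and F.~Sottile, \textit{Equivariant cohomology theories and the pattern map}, arXiv:1506.04411.

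\bibitem{AJS}
H.~H. Andersen, J.~C. Jantzen, and W.~Soergel, \textit{Representations of quantum groups at a $p$th root of unity and of semisimple groups in characteristic $p$: independence of $p$}, Ast\'erisque \textbf{220} (1994).

\bibitem{AF}
D.~Anderson and W.~Fulton, \textit{Equivariant cohomology in algebraic geometry}, Cambridge Studies in Advanced Mathematics, vol.~210, Cambridge University Press.

\bibitem{BGNST1}
N.~Bergeron, L.~Gagnon, P.~Nadeau, H.~Spink, and V.~Tewari, \textit{Equivariant quasisymmetry and noncrossing partitions}, arXiv:2504.15234.

\bibitem{BGNST2}
N.~Bergeron, L.~Gagnon, P.~Nadeau, H.~Spink, and V.~Tewari, \textit{The quasisymmetric flag variety: a toric complex on noncrossing partitions}, arXiv:2508.12171.

\bibitem{BS98}
N.~Bergeron and F.~Sottile, \textit{Schubert polynomials, the Bruhat order, and the geometry of flag manifolds}, Duke Math. J. \textbf{95} (1998), 373--423.

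\bibitem{BGG73}
I.~N. Bernstein, I.~M. Gelfand, and S.~I. Gelfand, \textit{Schubert cells, and the cohomology of the spaces $G/P$}, Russian Math. Surveys \textbf{28} (1973), 1--26.

\bibitem{Bil99}
S.~C. Billey, \textit{Kostant polynomials and the cohomology ring for $G/B$}, Duke Math. J. \textbf{96} (1999), 205--224.

\bibitem{Dem74}
M.~Demazure, \textit{D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 53--88.

\bibitem{Gra01}
W.~Graham, \textit{Positivity in equivariant Schubert calculus}, Duke Math. J. \textbf{109} (2001), 599--614.

\bibitem{KK86}
B.~Kostant and S.~Kumar, \textit{The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$}, Adv. Math. \textbf{62} (1986), 187--237.

\bibitem{Lee26}
H.~Lee, \textit{A lattice path model for Schubert and forest polynomials: positivity and combinatorial interpretations}, arXiv:2610.39077.

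\bibitem{Mac91}
I.~G. Macdonald, \textit{Notes on Schubert polynomials}, Publications du LaCIM, vol.~6, Universit\'e du Qu\'ebec \`a Montr\'eal, 1991.

\bibitem{NSTa}
P.~Nadeau, H.~Spink, and V.~Tewari, \textit{Quasisymmetric divided differences}, arXiv:2406.01510.

\bibitem{NSTc}
P.~Nadeau, H.~Spink, and V.~Tewari, \textit{The geometry of quasisymmetric coinvariants}, arXiv:2410.12643.

\bibitem{Sam24}
M.~J. Samuel, \textit{A Molev--Sagan type formula for double Schubert polynomials}, arXiv:2401.11060.

\bibitem{ST26}
H.~Spink and V.~Tewari, \textit{Long range divided differences, clusters, and Graham-positivity}, arXiv:2609.10735.

\end{thebibliography}

\end{document}
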